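\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dG}{d\Gamma}
\begin{document}

\title{The smallest bound cluster of neutrons in a superfluid liquid $^4$He and neutron gas mixture.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many fermions are needed to form a bound state through the exchange of phonons in a Bose superfluid. The phonon field is quantized, the coupling is linear with a smooth cutoff, and no repulsion between the fermions is assumed. As the coupling constant $s$ tends to zero, the critical number is $(t_c/s)^3(1+o(1))$, where $t_c$ is given by a Thomas--Fermi variational problem. Below this number the binding energy vanishes exactly. Above it the fermions form a bound droplet. Without the Pauli principle, a number of order $1/s$ would already bind. The proof rests on a lower bound for the Pauli pressure of fermions dressed by phonons, valid at arbitrarily low density.
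\end{abstract}

PACS $67.40.-w$, $71.38.-k$

\section{Introduction.}

A neutron in superfluid $^4$He deforms the liquid, and other neutrons are attracted by the deformation. We ask which groups of neutrons this attraction can bind. The same question arises for fermionic atoms in a condensate.

Minasyan [1] coupled a neutron gas to the Bogoliubov excitations [2], obtained a Coulomb attraction, and predicted spinless pairs at every coupling. That derivation uses the positive root for the Bogoliubov coefficient, where diagonalization requires the negative one. It also treats the neutron kinetic energy as commuting with the neutron density. The correct static attraction is the known Yukawa potential [3]. For moving particles the attraction is retarded, and pairs and larger clusters have been studied by variational, diagrammatic and Monte Carlo methods [4--6].

The rigorous results known to us are of three kinds. First, Frank, Lieb, Seiringer and Thomas [7] proved that Fr\"ohlich polarons do not bind if their Coulomb repulsion is strong enough, and Bley [8] proved this for two particles in a massless field. These proofs need the repulsion and make no use of statistics. Second, binding is known in suitable regimes of strong attraction [9,10], and for many fermionic polarons the leading energy is that of Thomas--Fermi theory [11]. Such asymptotics cannot show that a small binding energy is zero. Third, for fermions with an instantaneous inverse-square attraction and no field, Frank, Hoffmann-Ostenhof, Laptev and Solovej [12] found the asymptotically sharp critical coupling.

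Here we find the sharp threshold in the presence of the quantized field. Let $E_N$ be the ground state energy of $N$ neutrons in the liquid. For every $\epsilon>0$ and all sufficiently small $s$, we prove
\begin{equation}\label{main}
\begin{aligned}
E_N&\ge NE_1 &&\text{for all } N\le(1-\epsilon)(t_c/s)^3,\\
E_N&< NE_1 &&\text{for all } N\ge(1+\epsilon)(t_c/s)^3 .
\end{aligned}
\end{equation}

The first line is the difficult one. In a dilute cluster the Fermi energy can be arbitrarily small compared with the self-energy $E_1$, so no fixed error per particle can be tolerated. Moreover, the usual path integral bounds discard the fermionic signs. We therefore separate one dressed neutron from the others by an operator estimate that retains both the exact self-energy and the kinetic energy at the scale of the interparticle distance (Section 3). We then show that this part of the kinetic energy already carries the Pauli pressure (Section 4). The threshold follows in Section 5.

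\section{Model of the helium liquid--neutron gas mixture.}

We put $\hbar=2m_n=1$ and allow $q$ spin states, with $q=2$ for neutrons. On antisymmetric $N$-particle functions with values in the phonon Fock space, let
\begin{equation}
H_N=\sum_{j=1}^N p_j^2+\dG(\omega)+\sum_{j=1}^N\phi(x_j),\qquad E_N=\inf\operatorname{spec}H_N .
\end{equation}
Here $\dG(f)=\int f(k)\,b_k^*b_k\,dk$, and
\begin{equation}
\phi(x)=\int v(k)\bigl(e^{ikx}b_k+e^{-ikx}b_k^*\bigr)\frac{dk}{(2\pi)^{3/2}},\qquad v^2=\frac s2\,\omega\,\hat u .
\end{equation}
We make two assumptions.
\begin{itemize}
\item $\omega(k)/|k|$ extends to a smooth even function on $\R^3$, bounded below by some $c_0>0$. A roton minimum is allowed.
\item $\hat u\ge0$ is even, smooth, compactly supported and not identically zero.
\end{itemize}
We write $u(x)=(2\pi)^{-3}\int\hat u\,e^{ikx}dk$ and take $0<s\le1$. The coupling is infinitesimally bounded relative to $\dG(\omega)$, so $H_N$ is self-adjoint and bounded below. We say that $N$ neutrons \emph{bind} if $E_N<NE_1$. Positive constants $c,C$ never depend on $s$ or $N$.

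The model of [1] has this form once its vertex is corrected and cut off. Let $m$, $\varrho_0$ and $c_s$ be the atomic mass, density and sound velocity of the liquid. Let $g$ be the neutron--atom contact coupling, and put $\kappa=2mc_s$. The squared vertex is $g^2\varrho_0F^2k^2/(2m\omega)$, with a smooth cutoff $0\le F\le1$. In units of length $1/\kappa$ and energy $\kappa^2/2m_n$,
\begin{equation}\label{bog}
\omega=\frac{m_n}{m}|k|\sqrt{1+k^2},\qquad \hat u=\frac{4\pi F^2}{1+k^2},\qquad s=\frac{2m_nm\,g^2\varrho_0}{\pi\kappa}.
\end{equation}

Completing the square in the field gives
\begin{equation}\label{static}
H_N\ge\sum_jp_j^2-\frac s2\sum_{i,j}u(x_i-x_j).
\end{equation}
In particular $-su(0)/2\le E_1\le0$, the upper bound coming from the phonon vacuum. We can also displace the field by the static cloud of particle 1 alone. This displacement commutes with $p_2,\dots,p_N$ and with all positions, and gives
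\begin{equation}\label{one}
H_N\ge E_{N-1}+p_1^2-s\sum_{j\ge2}u(x_1-x_j)-\frac s2u(0).
\end{equation}
Inequality (\ref{one}) needs antisymmetry only in the particles $2,\dots,N$.

The retarded interaction in imaginary time is
\[
W(x,\tau)=(2\pi)^{-3}\int v^2e^{-\omega|\tau|}e^{ikx}dk .
\]
It satisfies
\begin{equation}\label{W}
|\partial_x^\alpha W(x,\tau)|\le C_\alpha\, s\,(|x|+|\tau|)^{-4-|\alpha|}.
\end{equation}
Indeed, by rescaling and integration by parts, a smooth dyadic piece $|k|\sim\lambda$ contributes at most $Cs\lambda^{4+|\alpha|}(1+\lambda|x|+\lambda|\tau|)^{-5-|\alpha|}$. Summing over $\lambda$ gives (\ref{W}).

Finally, put $D(\mu,\nu)=\frac12\iint u(x-y)\,d\mu(x)\,d\nu(y)$, which is a positive semidefinite form, and $\gamma_q=\frac35(6\pi^2/q)^{2/3}$. With infima over probability densities $\rho\in L^{5/3}$, define
\begin{equation}\label{tc}
e(t)=\inf_\rho\Bigl\{\gamma_q\!\int\!\rho^{5/3}-tD(\rho,\rho)\Bigr\},\qquad
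t_c=\inf_\rho\frac{\gamma_q\int\rho^{5/3}}{D(\rho,\rho)} .
\end{equation}
The Young and H\"older inequalities give $D(\rho,\rho)\le\frac12\|u\|_{3/2}\int\rho^{5/3}$. Hence $2\gamma_q/\|u\|_{3/2}\le t_c<\infty$. The function $e$ is Lipschitz, vanishes for $0\le t\le t_c$, and is negative for $t>t_c$.

\section{The effective interaction of one neutron with the others.}

We use the following consequence of the spectral theorem.

\medskip\noindent
(S) \emph{If $\langle\psi,e^{-TH}\psi\rangle\le C_\psi e^{-T\varepsilon}$ for all $T>0$ and all $\psi$ in a set with dense span, then $H\ge\varepsilon$.}
\medskip

For the field we take the coherent vectors $\Omega_h=e^{b^*(h)}\Omega$, where $\Omega$ is the vacuum and $h\in C_c^\infty(\R^3\setminus\{0\})$. Their span is dense.

The first lemma says that a dressed neutron keeps its bare kinetic energy up to any small scale $a^2$, with an error proportional to that scale. The proof uses a complex shift in the spirit of [13]. Related bounds on the polaron dispersion appear in [14,15].

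\begin{lemma}\label{L1}
For $0<a\le c_0/8$,
\[
H_1\ge E_1+\min(p^2,a^2)-Csa^2 .
\]
\end{lemma}

\begin{proof}
Let $P_f=\dG(k)$, $P=p+P_f$ and $\eta=\min(\omega/2,a^2)$. For a vector $w$ with $|w|\le2a$, put $\omega'=\omega-\eta-w\cdot k$, so that $\omega'\ge\omega/4$. Multiplication by $e^{iw\cdot x/2}$ shows that $H_1-\dG(\eta)-w\cdot P+w^2/4$ is unitarily equivalent to
\[
H'=p^2+\dG(\omega')+\phi(x).
\]
By Feynman's formula [16], $\langle f\otimes\Omega_h,e^{-TH'}f\otimes\Omega_h\rangle$ is the Wiener integral of $\overline{f(z_T)}f(z_0)e^{S'[z]}$, multiplied by a factor due to $h$. That factor is bounded uniformly in $T$ and in the path $z$. The action is
\[
S'[z]=\iint_{0<\tau'<\tau<T}\int v^2e^{-\omega'(k)(\tau-\tau')}e^{ik(z_\tau-z_{\tau'})}\frac{dk}{(2\pi)^3}\,d\tau\, d\tau' .
\]
Let $S$ be the same expression with $\omega$ in place of $\omega'$. It is real. In $\operatorname{Re}S'$ we symmetrize under $k\to-k$, which replaces $e^{-\omega'\tau}$ by $e^{-(\omega-\eta)\tau}\cosh(\tau\, w\cdot k)\ge e^{-\omega\tau}$. Since a cosine is at most 1,
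\begin{align*}
\operatorname{Re}S'-S&\le T\int v^2\Bigl[\frac{\omega-\eta}{(\omega-\eta)^2-(w\cdot k)^2}-\frac1\omega\Bigr]\frac{dk}{(2\pi)^3}\\
&\le CT\int v^2\Bigl[\frac{a^2}{\omega^2}+\frac{w^2k^2}{\omega^3}\Bigr]dk\le CTsa^2 .
\end{align*}
So the matrix element is at most $C_he^{CTsa^2}\langle|f|\otimes\Omega,e^{-TH_1}|f|\otimes\Omega\rangle$, and (S) gives $H'\ge E_1-Csa^2$.

The operator $H_1-\dG(\eta)$ commutes with $P$. We may therefore optimize $w$ separately for each value of $P$, and obtain
\[
H_1-E_1\ge\dG(\eta)+\min(P^2,a^2)-Csa^2 .
\]
The function $\min(p^2,a^2)$ has Lipschitz constant $2a$, and $2a|k|\le\omega/2$. Thus, as an inequality between commuting operators,
\[
\min(p^2,a^2)-\min(P^2,a^2)\le\min(2a|P_f|,a^2)\le\dG(\eta).\qedhere
\]
\end{proof}

Next we place the other neutrons at a distance. For $R>0$ let
\[
B=\{|x_1|<R/8\},\qquad O=\Bigl\{(x_2,\dots,x_N):\sum_{j\ge2}|x_j|^{-4}<2R^{-4}\Bigr\}.
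\]

\begin{lemma}\label{L2}
Let $0<a\le c_0/8$. On states compactly supported in $B\times O$ and antisymmetric in the particles $2,\dots,N$,
\[
H_N\ge E_{N-1}+E_1+\min(p_1^2,a^2)-Csa^2-CsN^{1/4}R^{-3}
\]
in the sense of quadratic forms. The constant is independent of $R$ and $a$.
\end{lemma}

\begin{proof}
Let $h_1$ be the operator given by the form $p_1^2-\min(p_1^2,a^2)$ on $H_0^1(B)$. Let $h_2$ be the Dirichlet Laplacian on antisymmetric functions on $O$. Put $\phi_1=\phi(x_1)$, $\phi_2=\sum_{j\ge2}\phi(x_j)$, and
\[
G_i=h_i+\dG(\omega)+\phi_i,\qquad G=h_1+h_2+\dG(\omega)+\phi_1+\phi_2 .
\]
Then $G_1\ge\varepsilon_1:=E_1-Csa^2$ by Lemma \ref{L1}, and $G_2\ge\varepsilon_2:=E_{N-1}$. We need a lower bound on $G$.

We first separate the variables in $W$. Suppose $|x'|>2^{-1/4}R$, as holds for every coordinate of a point of $O$. Multiply $x\mapsto W(x-x',\tau)$ by a smooth cutoff at scale $R$, equal to 1 on $B$ and supported in $|x|\le R/4$. Expand the product in a Fourier series of period $R$. On this support $|x-x'|\ge\frac23|x'|\ge R/2$, so (\ref{W}) with $|\alpha|\le4$ gives, for $x\in B$,
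\begin{gather*}
W(x-x',\tau)=\sum_{\nu\in\mathbb Z^3}e^{2\pi i\nu\cdot x/R}\,w_\nu(x',\tau),\\
|w_\nu(x',\tau)|\le Cs\,(1+|\nu|)^{-4}(|x'|+|\tau|)^{-4}.
\end{gather*}
Let $V_\nu(\tau)=\sum_{j\ge2}w_\nu(x_j,\tau)$, regarded as a multiplication operator on $O$. Then
\begin{equation}\label{I}
I:=\sum_\nu\int_\R\|V_\nu(\tau)\|\,d\tau\le Cs\int_0^\infty\min(R^{-4},N\tau^{-4})\,d\tau\le CsN^{1/4}R^{-3}.
\end{equation}

Take $\psi=f_1\otimes f_2\otimes\Omega_h$ with normalized $f_i$. Expand $\langle\psi,e^{-TG}\psi\rangle$ in the Dyson series in $\phi_1+\phi_2$ and apply Wick's theorem. There are three kinds of contraction.
\begin{enumerate}
\item[(a)] A field in $\phi_i$ is contracted with another field in the same $\phi_i$.
\item[(b)] A field in $\phi_1$ at time $\tau$ is contracted with a field in $\phi_2$ at time $\tau'$. This inserts $e^{2\pi i\nu\cdot x_1/R}$ at time $\tau$ and $V_\nu(\tau-\tau')$ at time $\tau'$, summed over $\nu$.
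\item[(c)] A field is contracted with one of the two vectors $\Omega_h$. This inserts a multiplication operator whose norm, integrated over time, is at most $NC_h$.
\end{enumerate}
Each contraction is an absolutely convergent sum or integral of bounded operators. At fixed $N$ and $T$, the terms of order $n$ are therefore bounded in total by $A^{n+1}/\sqrt{n!}$ for some finite $A$, and the series can be rearranged freely.

Fix the contractions (b) and (c), and sum over those of kind (a). The two groups of particles act on different tensor factors. The sum is thus $\langle\Omega_h,e^{-T\dG(\omega)}\Omega_h\rangle\le e^{\|h\|^2}$ times a product of two matrix elements
\[
\langle f_i\otimes\Omega,\ e^{-\tau_0G_i}A_1e^{-\tau_1G_i}\cdots A_re^{-\tau_rG_i}\,f_i\otimes\Omega\rangle,\qquad i=1,2,
\]
where $\tau_0+\dots+\tau_r=T$ and the $A_l$ are the inserted operators. Each such element is at most $e^{-T\varepsilon_i}\prod_l\|A_l\|$ in modulus. A set of $n$ contractions of kind (b), integrated over unordered times, carries the factor $1/n!$, and likewise for (c). Summing,
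\[
\langle\psi,e^{-TG}\psi\rangle\le C_{N,h}\,e^{-T(\varepsilon_1+\varepsilon_2)}e^{TI}.
\]
Now (S) and (\ref{I}) give the claim.
\end{proof}

\section{The Pauli pressure of dressed neutrons.}

For $N\ge2$ define
\[
d_j=\min_{i\ne j}|x_i-x_j|,\qquad K_j=\Bigl(\sum_{i\ne j}|x_i-x_j|^{-4}\Bigr)^{1/4}\ge d_j^{-1}.
\]
Lemma \ref{L2} controls momenta only up to a finite scale. We therefore need an exclusion inequality in which the gradient falls on an approximation $\Phi$ of the wave function. The proof combines local exclusion, which goes back to Dyson and Lenard [17], with approximation by affine functions as in [18].

\begin{lemma}\label{L3}
Let $\Psi$ be antisymmetric, and let $\Phi$ be any function with $\Phi,\nabla_1\Phi\in L^2$. Both may take values in Fock space. With $C$ depending only on $q$,
\[
\|K_1\Psi\|^2\le C\,\mathcal T,\qquad \mathcal T:=\|\nabla_1\Phi\|^2+\|K_1(\Psi-\Phi)\|^2 .
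\]
\end{lemma}

\begin{proof}
\emph{Step 1: from $K_1$ to $d_1$.} Fix distinct points $x_1,\dots,x_N$. The balls $B_j=B(x_j,d_j/2)$ are disjoint. Let $\rho=\sum_j1_{B_j}/|B_j|$, and let $\rho^*$ be its Hardy--Littlewood maximal function. If $x\in B_j$, $y\in B_i$ and $i\ne j$, then $d_j+|x-y|\le3|x_i-x_j|$. Hence, for $x\in B_j$,
\[
K_j^4\le81\int\frac{\rho(y)\,dy}{(d_j+|x-y|)^4}\le Cd_j^{-1}\rho^*(x)\le C\rho^*(x)^{4/3}.
\]
The maximal inequality now gives
\[
\sum_jK_j^2\le C\int\rho\,(\rho^*)^{2/3}\le C\int\rho^{5/3}=C\sum_jd_j^{-2}.
\]
Since $|\Psi|^2$ is symmetric, $\|K_1\Psi\|^2\le C\|\Psi/d_1\|^2$.

\emph{Step 2: from the nearest to the $n$-th neighbour.} Put $n=4q$. If $N\le n$, Hardy's inequality gives $\|\Phi/d_1\|^2\le4n\|\nabla_1\Phi\|^2$, and the lemma follows.

Otherwise fix distinct $x_2,\dots,x_N$, and let $\lambda(x)$ be the $n$-th smallest of the distances $|x-x_i|$. This is a positive function with Lipschitz constant 1. Let $\theta_i(x)$ equal 1 for $|x-x_i|\le\lambda(x_i)/4$, vanish for $|x-x_i|\ge\lambda(x_i)/2$, and be linear in $|x-x_i|$ in between.

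Where $\theta_i(x)>0$ we have $|x-x_i|<\lambda(x)<\frac32\lambda(x_i)$. So fewer than $n$ of the $\theta_i$ are nonzero at any point, and $|\nabla\theta_i|\le6/\lambda$. Where $\theta_i(x)<1$ we have $|x-x_i|>\lambda(x)/5$. Therefore
\[
d_1^{-2}\le\sum_{i\ge2}\frac{\theta_i(x_1)^2}{|x_1-x_i|^2}+\frac{25}{\lambda(x_1)^2}.
\]
Apply Hardy's inequality to each $\theta_i\Phi$, and write $\lambda=\lambda(x_1)$. We get $\|\Phi/d_1\|^2\le C\|\nabla_1\Phi\|^2+C\|\Phi/\lambda\|^2$. Since $1/\lambda\le1/d_1\le K_1$, it follows that
\[
\|\Psi/d_1\|^2\le C\mathcal T+C\|\Psi/\lambda\|^2 .
\]

\emph{Step 3: exclusion.} For a ball $B=B(y,\ell)$, let $\Pi_B$ be the one-particle projection onto spinors that are affine on $B$ and zero outside. Its rank is $n$. Put $Q_B=1_B-\Pi_B$. Let $n_B$ be the number of particles in $B$, and let $I_B$ be the indicator of $n_B>n$. The projections $Q_B^{(j)}$ acting on particle $j$ commute with $n_B$. On antisymmetric functions $\sum_j\Pi_B^{(j)}\le n$, so
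\[
I_B\sum_jQ_B^{(j)}\ge I_B\,(n_B-n)\ge I_B\,\frac{n_B}{n+1}.
\]
Take the expectation in $\Psi$, use symmetry, and write $\Psi=\Phi+(\Psi-\Phi)$. This gives
\begin{equation}\label{ball}
\|I_B1_B(x_1)\Psi\|^2\le C\|Q_B^{(1)}\Phi\|^2+C\|I_B1_B(x_1)(\Psi-\Phi)\|^2 .
\end{equation}
We integrate (\ref{ball}) against $\ell^{-6}\,dy\,d\ell$.

On the left, $I_B1_B(x_1)=1$ whenever $\ell>2\lambda$ and $|y-x_1|<\ell/2$. The integral is thus at least $c\|\Psi/\lambda\|^2$.

In the last term, $I_B1_B(x_1)\neq0$ requires $\ell>d_1/2$ and $|y-x_1|<\ell$. Its integral is at most $C\|(\Psi-\Phi)/d_1\|^2$.

For the remaining term, note that the squared $L^2$ distance of $e^{i\xi\cdot z}$ from the affine functions on the unit ball is at most $C\min(1,|\xi|^4)$. Plancherel's theorem in $y$ gives
\[
\int\|Q_B^{(1)}\Phi\|^2dy\le C\ell^3\langle\Phi,\min(1,\ell^4|p_1|^4)\Phi\rangle ,
\]
and $\int_0^\infty\ell^{-3}\min(1,\ell^4|p|^4)\,d\ell=p^2$. Hence $\|\Psi/\lambda\|^2\le C\mathcal T$, which completes the proof.
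\end{proof}

The choice $\Phi=\Psi$ recovers the familiar inequality for fermions
\begin{equation}\label{DL}
\sum_jp_j^2\ge c\sum_jd_j^{-2}.
\end{equation}
We now prove its counterpart for dressed fermions. Localizing first the interparticle distance and then a single particle is an idea from [7,8]. There the localization errors are paid for by the Coulomb repulsion. Here the first error is made small, and the second is recovered from Lemma \ref{L2}.

\begin{proposition}\label{P}
There are $c_1,s_1>0$ such that, for $s\le s_1$ and $2\le N\le s^{-4}$,
\begin{equation}\label{key}
H_N\ge E_{N-1}+E_1+\frac1N\Bigl[c_1\sum_jd_j^{-2}-s\sum_{i\ne j}|u(x_i-x_j)|\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider smooth antisymmetric $\Psi$ with compact support away from the sets $x_i=x_j$. These form a core for the quadratic form, because those sets have codimension three. Write
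\[
K=K_1,\qquad \Delta H=H_N-E_{N-1}-E_1,\qquad U=s\sum_{j\ge2}|u(x_1-x_j)| .
\]

\emph{Localization in $K$.} Take a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\chi(\cdot-l)^2=1$. For $L\ge3$ put
\[
\chi_l=\chi\Bigl(\frac{\log K}{\log L}-l\Bigr),\qquad k_l=L^{l+1},\qquad\Psi_l=\chi_l\Psi .
\]
On the support of $\chi_l$ we have $K<k_l<L^2K$. Direct differentiation gives $|\nabla\log K|^2\le2K^2$ for the gradient in $\R^{3N}$. By the IMS localization formula,
\begin{equation}\label{IMS}
\langle\Psi,\Delta H\,\Psi\rangle\ge\sum_l\langle\Psi_l,\Delta H\,\Psi_l\rangle-\frac{C}{(\log L)^2}\|K\Psi\|^2 .
\end{equation}
Each $\Psi_l$ is antisymmetric in the particles $2,\dots,N$. We claim that, for small $s$ and with $C$ independent of $L$,
\begin{equation}\label{shell}
\langle\Psi_l,\Delta H\,\Psi_l\rangle\ge\langle\Psi_l,\bigl[\min(p_1^2,k_l^2)-Cs^{1/3}k_l^2-U\bigr]\Psi_l\rangle .
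\end{equation}

\emph{Proof of (\ref{shell}).} Write $k=k_l$. If $k\ge s^{1/3}$, then $s\le s^{1/3}k^2$, and the claim follows from (\ref{one}) and $E_1\le0$.

Let $k<s^{1/3}$, and put $R=1/k$, $J=s^{-1/4}$ and $a=Jk$. Then $a<s^{1/12}\le c_0/8$ for small $s$. Fix a real, even $\theta\in C_c^\infty(\{|x|<1/8\})$ with $\|\theta\|_2=1$, and let $\theta_y=k^{3/2}\theta(k(x_1-y))$. On the support of $\theta_y\Psi_l$ we have $|x_j-x_1|>R$ and $|x_1-y|<R/8$. Hence $|x_j-y|>\frac78|x_j-x_1|$, and
\[
\sum_{j\ge2}|x_j-y|^{-4}<(8/7)^4k^4<2R^{-4}.
\]
So Lemma \ref{L2}, translated by $y$, applies to $\theta_y\Psi_l$. Since $sN^{1/4}\le1$, its two errors total at most $Cs^{1/3}k^2$.

Let $\xi$ be a random vector whose law is the momentum distribution of $\theta$. It has mean zero and finite moments. We have the identities
\begin{gather*}
\int\theta_yH_N\theta_y\,dy=H_N+k^2\,\mathbb E|\xi|^2,\\
\int\theta_y\min(p_1^2,a^2)\,\theta_y\,dy=\mathbb E\min(|p_1+k\xi|^2,a^2).
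\end{gather*}
Thus (\ref{shell}) follows once we show that, for large $J$ and all $z\in\R^3$,
\[
\mathbb E\min(|z+\xi|^2,J^2)-\mathbb E|\xi|^2\ge\min(|z|^2,1)-CJ^{-2}.
\]
Suppose $|z|\le J/2$. Without the minimum the left side would equal $|z|^2$. The minimum matters only if $|\xi|>J/2$, and then $|z+\xi|^2\le16|\xi|^4/J^2$. This proves the inequality in that case. If $|z|>J/2$, the first expectation is at least $(J/4)^2\,\mathbb P(|\xi|\le J/4)\ge J^2/32$, which exceeds $1+\mathbb E|\xi|^2$. This proves (\ref{shell}).

\emph{Summation.} Let $S_l$ be the projection onto $|p_1|\le k_l$, and put $\Phi=\sum_l\chi_lS_l\Psi_l$. Since $\sum_l\chi_l^2=1$ and $\sum_l\chi_l\nabla\chi_l=0$,
\begin{align*}
\Psi-\Phi&=\sum_l\chi_l(1-S_l)\Psi_l,\\
\nabla_1\Phi&=\sum_l\chi_l\nabla_1S_l\Psi_l-\sum_l(\nabla_1\chi_l)(1-S_l)\Psi_l .
\end{align*}
At most two terms of each sum are nonzero at any point. Also $K\chi_l$ and $\nabla_1\chi_l$ are bounded by $Ck_l$. Therefore
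\[
\|\nabla_1\Phi\|^2+\|K(\Psi-\Phi)\|^2\le C\sum_l\langle\Psi_l,\min(p_1^2,k_l^2)\Psi_l\rangle ,
\]
with $C$ independent of $L$. By Lemma \ref{L3}, the last sum is at least $2c_1\|K\Psi\|^2$, for some $c_1>0$ independent of $L$. Together with (\ref{IMS}) and (\ref{shell}) this yields
\[
\langle\Psi,\Delta H\,\Psi\rangle\ge\Bigl(2c_1-\frac C{(\log L)^2}-CL^4s^{1/3}\Bigr)\|K\Psi\|^2-\langle\Psi,U\Psi\rangle .
\]
Choose first $L$ and then $s_1$ so that the bracket is at least $c_1$. Using $K\ge1/d_1$ and the symmetry of $|\Psi|^2$, we obtain (\ref{key}).
\end{proof}

It remains to compare the two sums in (\ref{key}). Divide space into unit cubes indexed by $\alpha\in\mathbb Z^3$, with occupation numbers $n_\alpha$, and let $n_*=\max_\alpha n_\alpha$. Call a cube \emph{crowded} if $n_\alpha\ge2$. The disjoint balls $B(x_j,d_j/2)$ of the particles in a crowded cube have bounded total volume. Jensen's inequality then gives
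\begin{equation}\label{cube}
\sum_{j:\,x_j\in\alpha}d_j^{-2}\ge c\,n_\alpha^{5/3}.
\end{equation}
We now use $|u(x)|\le C(1+|x|)^{-5}$ to bound $\sum_{i\ne j}|u(x_i-x_j)|$.
\begin{itemize}
\item Pairs with both particles in crowded cubes contribute at most $C\sum_{\rm crowded}n_\alpha^2$.
\item Pairs with exactly one particle in a crowded cube contribute at most $C\sum_{\rm crowded}n_\alpha$.
\item In the other pairs each particle is alone in its cube. They contribute at most $C\sum_j(1+d_j)^{-2}$.
\end{itemize}
With (\ref{cube}) we conclude that
\begin{equation}\label{geo}
\sum_{i\ne j}|u(x_i-x_j)|\le Cn_*^{1/3}\sum_jd_j^{-2}.
\end{equation}

\section{Creation of neutron droplets.}

Inequalities (\ref{key}) and (\ref{geo}) exclude binding unless some unit cube holds of order $s^{-3}$ neutrons. Such configurations are semiclassical. The next lemma is a standard type of estimate [19,20], and we include its proof to cover spin.

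We use two facts about coherent states [21]. Let $g_\sigma$ be a centred, $L^2$-normalized Gaussian of width $\sigma$. Every one-particle density matrix $0\le\gamma\le1$ with density $\varrho$ satisfies
\begin{equation}\label{coh}
\operatorname{Tr}p^2\gamma\ge\gamma_q\int(\varrho*g_\sigma^2)^{5/3}-C\sigma^{-2}\!\int\varrho .
\end{equation}
Conversely, for every $0\le\varrho\in L^1\cap L^{5/3}$ there is $0\le\gamma\le1$ with density $\varrho*g_\sigma^2$ and
\begin{equation}\label{coh2}
\operatorname{Tr}p^2\gamma=\gamma_q\int\varrho^{5/3}+C\sigma^{-2}\!\int\varrho .
\end{equation}

\begin{lemma}\label{L5}
For $N\ge2$, uniformly for $t\ge0$ in bounded sets, on antisymmetric functions
\[
\sum_jp_j^2-\frac{t}{2N^{1/3}}\sum_{i,j}u(x_i-x_j)\ge N^{5/3}e(t)-CN^{13/9}.
\]
\end{lemma}

\begin{proof}
The attraction equals $tN^{5/3}D(\mu,\mu)$, where $\mu=N^{-1}\sum_j\delta_{x_j}$. Let $\nu$ be the normalized empirical measure of a subset of $M=\lfloor\sqrt N\rfloor$ particles, and $\mu'$ that of the other $N-M$. We have
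\[
D(\mu,\mu)=2D(\mu,\nu)-D(\nu,\nu)+D(\mu-\nu,\mu-\nu).
\]
Averaged over subsets, the last term is the variance of a sample mean, and is at most $u(0)/2M$. Replacing $D(\mu,\nu)$ by $D(\mu',\nu)$ costs $CM/N$. By symmetry we may then take the subset to be $\{1,\dots,M\}$.

Drop the kinetic energy of these $M$ particles, and condition on their positions and spins. The others are in a fermionic state with some density $(N-M)\rho$. Put $\tilde\rho=\rho*g_\sigma^2$. Since $\nabla u$ is bounded and $D$ is positive,
\[
2D(\rho,\nu)-D(\nu,\nu)\le2D(\tilde\rho,\nu)-D(\nu,\nu)+C\sigma\le D(\tilde\rho,\tilde\rho)+C\sigma .
\]
Now use (\ref{coh}), the bound $D(\tilde\rho,\tilde\rho)\le u(0)/2$ and $e(t)\le0$. The energy is at least
\[
N^{5/3}e(t)-CN^{5/3}(N^{-1/2}+\sigma)-CN\sigma^{-2}.
\]
The choice $\sigma=N^{-2/9}$ gives the result.
\end{proof}

\begin{theorem}
Let $t_c$ and $e(t)$ be given by (\ref{tc}). For every $t>0$ with $t\ne t_c$ there is $s_0>0$ such that the following holds for $0<s\le s_0$.
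\begin{enumerate}
\item[(i)] If $t<t_c$, then $E_N\ge NE_1$ for all $N\le(t/s)^3$.
\item[(ii)] If $t>t_c$, then $E_N<NE_1$ for all $N\ge(t/s)^3$.
\end{enumerate}
Moreover, if $s\to0$ and $sN^{1/3}\to t>0$, then $(E_N-NE_1)/N^{5/3}\to e(t)$.
\end{theorem}

\begin{proof}
(i) Take $s$ so small that $(t/s)^3\le s^{-4}$. We use induction on $N$, and assume $E_{N-1}\ge(N-1)E_1$. No condition on $s$ below depends on $N$. Define
\[
Y=s^6\sum_{i,j}e^{-|x_i-x_j|^2}.
\]
Since $N\le Cs^{-3}$,
\[
e^{-3}s^6n_*^2\le Y\le Cs^3n_*,\qquad|\nabla Y|^2\le Cs^{12}N^3\le Cs^3 .
\]
By (\ref{geo}) we can fix $\delta>0$, independent of $s$ and $N$, such that
\begin{equation}\label{low}
Y\le2\delta\quad\Longrightarrow\quad s\sum_{i\ne j}|u(x_i-x_j)|\le\frac{c_1}2\sum_jd_j^{-2}.
\end{equation}
If $Y\ge\delta$ then $n_*\ge cs^{-3}$. For small $s$, (\ref{cube}) therefore gives
\begin{equation}\label{high}
Y\ge\delta\quad\Longrightarrow\quad\sum_jd_j^{-2}\ge cs^{-5}.
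\end{equation}
Choose smooth functions $f_1(Y)$ and $f_2(Y)$ with $f_1^2+f_2^2=1$, supported in $Y\le2\delta$ and $Y\ge\delta$ respectively. They preserve antisymmetry. The IMS error is at most $Cs^3\,1_{Y\ge\delta}$.

On the states $f_1\Psi$, Proposition \ref{P}, the induction hypothesis, (\ref{low}) and (\ref{high}) give
\[
H_N-NE_1\ge\frac{c_1}{2N}\sum_jd_j^{-2}\ge cs^{-2}\,1_{Y\ge\delta}.
\]
On the states $f_2\Psi$ we use (\ref{static}) and $E_1\le0$. Put $\beta=1-t/t_c>0$. The fraction $1-\beta$ of the kinetic energy is used in Lemma \ref{L5}, with parameter $sN^{1/3}/(1-\beta)\le t_c$, where $e$ vanishes. The fraction $\beta$ is used in (\ref{DL}) and (\ref{high}). For small $s$ this gives
\[
H_N-NE_1\ge c\beta s^{-5}-Cs^{-13/3}\ge cs^{-5}.
\]
Both lower bounds dominate the IMS error when $s$ is small. Hence $E_N\ge NE_1$.

(ii) Let $\rho\in L^{5/3}$ be a probability density, and take $\gamma$ from (\ref{coh2}) with $\varrho=N\rho$. Since $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$, it is the one-particle density matrix of a mixed state of $N$ fermions [22]. Combine this state with the optimal coherent state of the field. With $\tilde\rho=\rho*g_\sigma^2$ and $E_1\ge-su(0)/2$, we obtain
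\begin{equation}\label{up}
\frac{E_N-NE_1}{N^{5/3}}\le\gamma_q\int\rho^{5/3}-sN^{1/3}D(\tilde\rho,\tilde\rho)+C(1+\sigma^{-2})N^{-2/3}.
\end{equation}
If $t>t_c$, we can fix $\rho$ and $\sigma$ with $\gamma_q\int\rho^{5/3}<tD(\tilde\rho,\tilde\rho)$. For small $s$, the right side of (\ref{up}) is then negative for all $N\ge(t/s)^3$.

The last assertion follows from (\ref{up}), letting $\sigma\to0$ after $N\to\infty$, together with (\ref{static}), Lemma \ref{L5} and the continuity of $e$.
\end{proof}

This proves (\ref{main}). The exponent 3 is due to the Pauli principle. For bosons, a product state $\psi^{\otimes N}$ with a coherent field has energy $N\|\nabla\psi\|^2-sN^2D(|\psi|^2,|\psi|^2)$, so they bind as soon as $N\ge C/s$.

For the model (\ref{bog}), $D$ is largest when $F=1$. Hence, with $q=2$, every cutoff gives
\[
t_c\ge\frac{2\gamma_2}{\|e^{-r}/r\|_{3/2}}>3.4 .
\]
For neutrons in $^4$He, $g=2\pi b/m_n$ with the bound scattering length $b\approx3.3$ fm. With $\varrho_0\approx0.022$ \AA$^{-3}$ and $\kappa\approx3$ \AA$^{-1}$ we find
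\[
s=\frac{8\pi m\,b^2\varrho_0}{m_n\kappa}\approx8\cdot10^{-10},
\]
so that $(t_c/s)^3$ exceeds $10^{28}$. We have not computed $s_0$, so this figure is the value of the asymptotic formula and not a certified bound.

In conclusion, weak phonon exchange binds neither the pairs proposed in [1] nor any other group of fermions below the Thomas--Fermi threshold. Beyond that threshold it binds a droplet, whose binding energy is of order $s^{-5}$. The theorem concerns zero temperature and linear coupling with a fixed cutoff, and, like [1], it omits the direct force between neutrons. It makes no statement about Cooper pairing in an infinite gas of fixed density.

\begin{center}{\bf References}\end{center}
\begin{enumerate}
\item V.N. Minasyan, \emph{Creation of neutron spinless pairs in a superfluid liquid $^4$He and a neutron gas mixture}, arXiv preprint (March 2008).
\item N.N. Bogoliubov, J. Phys. (USSR) {\bf 11}, 23 (1947).
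\item L. Viverit, C.J. Pethick and H. Smith, Phys. Rev. A {\bf 61}, 053605 (2000).
\item W. Casteels, J. Tempere and J.T. Devreese, \emph{Bipolarons and multi-polarons consisting of impurity atoms in a Bose-Einstein condensate}, arXiv:1403.6588.
\item P. Naidon, \emph{Two impurities in a Bose-Einstein condensate: from Yukawa to Efimov attracted polarons}, arXiv:1607.04507.
\item A. Camacho-Guardian, L.A. Pe\~na Ardila, T. Pohl and G.M. Bruun, Phys. Rev. Lett. {\bf 121}, 013401 (2018).
\item R.L. Frank, E.H. Lieb, R. Seiringer and L.E. Thomas, Publ. Math. IH\'ES {\bf 113}, 39 (2011).
\item G.A. Bley, \emph{Absence of binding in the Nelson and piezoelectric polaron models}, arXiv:1610.09700.
\item F. Hiroshima and I. Sasaki, \emph{Enhanced binding for $N$-particle system interacting with a scalar Bose field I}, arXiv:math-ph/0609086.
\item M. Griesemer and J.S. M{\o}ller, \emph{Bounds on the minimal energy of translation invariant $N$-polaron systems}, arXiv:0907.0752.
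\item R.D. Benguria, R.L. Frank and E.H. Lieb, \emph{Ground state energy of large polaron systems}, arXiv:1409.5415.
\item R.L. Frank, T. Hoffmann-Ostenhof, A. Laptev and J.P. Solovej, \emph{Hardy inequalities for large fermionic systems}, arXiv:2403.12640.
\item O.A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
\item B. Hinrichs and J. Lampart, \emph{A lower bound on the critical momentum of an impurity in a Bose-Einstein condensate}, arXiv:2311.05361.
\item S. Polzer, \emph{Lower bound on the energy-momentum relation of the polaron}, arXiv:2607.05286.
\item R.P. Feynman, Phys. Rev. {\bf 97}, 660 (1955).
\item F.J. Dyson and A. Lenard, J. Math. Phys. {\bf 8}, 423 (1967).
\item J.R. Dorronsoro, Proc. Amer. Math. Soc. {\bf 95}, 21 (1985).
\item E.H. Lieb and H.-T. Yau, Commun. Math. Phys. {\bf 112}, 147 (1987).
\item S. Fournais, M. Lewin and J.P. Solovej, \emph{The semi-classical limit of large fermionic systems}, arXiv:1510.01124.
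\item E.H. Lieb, Rev. Mod. Phys. {\bf 53}, 603 (1981).
\item A.J. Coleman, Rev. Mod. Phys. {\bf 35}, 668 (1963).
\end{enumerate}
\end{document}
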